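\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A short proof of a subconvex bound]{A short proof of a subconvex bound for $\mathrm{GL}(3)\times\mathrm{GL}(2)$ $L$-functions: $\mathrm{GL}(3)$-spectral aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the Langlands parameters of a Hecke--Maass cusp form $\phi$ for $\mathrm{SL}(3,\Z)$ have size $T$, and that two of them are about $T^{1-\xi}$ apart. For a fixed Hecke cusp form $f$ for $\mathrm{SL}(2,\Z)$ and $0<\xi<1$, we show that
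$$L(\phi\times f,1/2)\ll T^{3/2-\delta+\epsilon},\qquad \delta=\min\{\xi/4,\ 1/12,\ (1-\xi)/6\}.$$
This contains a theorem of Kumar, Mallesham and Singh. The proof uses no stationary phase, no Bessel functions and no estimates for character sums. Their place is taken by an inequality of large sieve type, which follows from Plancherel's theorem and an elementary count of matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The functional equation of an automorphic $L$-function of analytic conductor $\mathcal{C}$ implies that its central value is $O(\mathcal{C}^{1/4+\epsilon})$. The subconvexity problem asks for an exponent smaller than $1/4$. In degree one the first answers are due to Weyl and to Burgess. In degree two a long series of works led to the uniform theorem of Michel and Venkatesh \cite{MV}.

In degree three, Li \cite{Li} treated self-dual forms in the $t$-aspect, and Munshi \cite{Mu1} removed the self-duality by means of the delta method. Now let $\phi$ be a varying Hecke--Maass cusp form for $\mathrm{SL}(3,\Z)$, with Langlands parameters $(\bt_1,\bt_2,\bt_3)$ and normalised Fourier coefficients $A(r,n)$. Blomer and Buttcane \cite{BB} proved subconvexity for $L(\phi,1/2)$ when the parameters are in generic position, meaning that they and their differences all have the same size $T$. Nelson \cite{Ne} has since treated standard $L$-functions of any degree whose parameters grow uniformly, with a small saving depending on the degree. We are concerned with the non-generic position
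\begin{equation}\label{nongeneric}
|\bt_i|\asymp T\quad(i=1,2,3),\qquad |\bt_3-\bt_2|\asymp T^{1-\xi}.
\end{equation}

For a Hecke cusp form $f$ for $\mathrm{SL}(2,\Z)$ with normalised eigenvalues $\lambda_f(n)$, consider the degree six $L$-function
$$L(\phi\times f,s)=\sum_{r,n\ge1}\frac{A(r,n)\lambda_f(n)}{(r^2n)^s},\qquad \Re s>1.$$
For an arbitrary fixed $\phi$, Munshi \cite{Mu2} obtained a subconvex bound in the $t$-aspect, which Lin and Sun \cite{LS} improved. The $\mathrm{GL}(2)$-spectral aspect was treated by Kumar \cite{Ku}, Huang \cite{Hu} and, very recently, Han \cite{Ha}. For $\phi$ varying in generic position, see Sharma \cite{Sh}. Under \eqref{nongeneric} with $0<\xi<1/2$, Kumar, Mallesham and Singh \cite[Theorem 1]{KMS} improved the convexity bound $T^{3/2+\epsilon}$ to
\begin{equation}\label{kms}
L(\phi\times f,1/2)\ll_{f,\epsilon}\max\left\{T^{\frac32-\frac{\xi}{4}+\epsilon},\ T^{\frac32-\frac{1-2\xi}{4}+\epsilon}\right\}.
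\end{equation}
The purpose of this article is to give a short proof of \eqref{kms}. The argument yields somewhat more.

\begin{theorem}\label{main}
Fix $0<\xi<1$ and a holomorphic or Maass Hecke cusp form $f$ for $\mathrm{SL}(2,\Z)$. Every Hecke--Maass cusp form $\phi$ for $\mathrm{SL}(3,\Z)$ obeying \eqref{nongeneric} satisfies
$$L(\phi\times f,1/2)\ll_{f,\epsilon}T^{\frac32-\delta+\epsilon},\qquad \delta=\min\left\{\frac{\xi}{4},\ \frac1{12},\ \frac{1-\xi}{6}\right\}.$$
In particular, \eqref{kms} holds for $0<\xi<1/2$.
\end{theorem}

\begin{remark}
For $\xi\le1/3$ the exponent is that of \eqref{kms}, and for $\xi>1/3$ it is smaller. The gain comes from choosing the size of the moduli independently of $|\bt_3-\bt_2|$.
\end{remark}

\begin{remark}
In \cite{KMS} the symbol $\asymp$ in \eqref{nongeneric} allows factors $T^{\pm\epsilon}$. That reading is also covered, since we prove the bound \eqref{general}, which is uniform in $|\bt_3|$ and $|\bt_3-\bt_2|$.
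\end{remark}

\subsection{Main inputs in the proof}
The order of the steps (delta method, two Voronoi formulae, Cauchy, Poisson) is Munshi's \cite{Mu2}. The factor $(m/n)^{\bt_3}$, which shortens the dual $\mathrm{GL}(3)$ sum, is the idea of \cite{KMS}. We use the delta symbol of Duke, Friedlander and Iwaniec \cite{DFI} in Leung's form \cite{Le}. Like Aggarwal \cite{Ag} and Lin--Sun \cite{LS}, we need no conductor lowering integral.

Two further devices that we use appear in Han's work \cite{Ha} on fixed $\phi$. One is to scale the moduli by $1/r$, so that the sum over $r$ completes the character sum. The other is to parametrise the non-zero frequencies by matrices in $\mathrm{SL}(2,\Z)$.

The papers \cite{KMS,LS,Ha} evaluate their integral transforms by repeated stationary phase. This is the longest part of \cite{KMS}, where it involves several ranges for the gamma factors and a two dimensional second derivative test. Our observation is that the phases need never be computed. Proposition \ref{sieve} bounds the dual sum with the Mellin integral \emph{outside} the absolute value, so only the size of the gamma factors matters. The saving that stationary phase gives for each correlation integral holds in mean square, by Plancherel's theorem. A spacing lemma then shows that the mean square is enough.

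We have not found this proposition in the literature. Its proof borrows Gallagher's way of passing from integrals to sums \cite{Ga}, and the spacing lemma is in the spirit of Bombieri and Iwaniec \cite{BI}. No result of \cite{KMS} or \cite{Ha} is assumed.

\subsection{Sketch of the proof of Theorem \ref{main}}
We look only at the main ranges. We must bound $S=\sum_{n\sim N}A(1,n)\lambda_f(n)$ for $N=T^3$. Take $|\bt_3-\bt_2|\le K\le T$ and use moduli of size $Q=\sqrt{N/K}$. The delta method and the Voronoi formulae bound $S$ essentially by
$$\sqrt{\frac{C}{XD}}\int_{-V}^{V}\Big|\sum_{n\sim X}\sum_{c\sim C}\sum_{d\sim D}A(n,1)\lambda_f(d)\,e\Big(\frac{n\bar d}{c}\Big)\Big(\frac{n}{cd}\Big)^{\bt_3+iv}\Big|\dd v,$$
where $C=Q$, $V=K$, $X=QKT$ and $D=T^2/K$. The classical large sieve gives $|S|^2/N\ll X+C^2V$, and $C^2V=T^3$ is the square of the convexity bound. Proposition \ref{sieve} replaces $C^2V$ by $CD\sqrt V$. Hence
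$$|S|^2/N\ll X+CD\sqrt V=T^{5/2}K^{1/2}+T^{7/2}K^{-1},$$
which is \eqref{kms} when $K=T^{1-\xi}$.

\subsection{Notations}
We write $e(x)=e^{2\pi ix}$, $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\widetilde\psi(s)=\int_0^\infty\psi(x)x^{s-1}\dd x$. The relation $n\sim X$ means $X\le n<2X$, and $x\asymp y$ means $x\ll y\ll x$. A star restricts a sum to reduced residues, and $S(a,b;c)$ is the Kloosterman sum. A small $\epsilon>0$ is fixed throughout, and $x\lesssim y$ means $x\ll T^{O(\epsilon)}y$ with an absolute constant in the exponent. Other implied constants may depend on $f$ and $\epsilon$, but not on $\phi$. A quantity is negligible if it is $O_B(T^{-B})$ for every $B$.

\section{Preliminaries}

\subsection{Gamma function}
For $\kappa_i$ with bounded non-negative real parts, put
$$\gamma(s;\kappa_1,\dots,\kappa_d)=\prod_{i=1}^d\frac{\Gamma_\R(1-s+\overline{\kappa_i})}{\Gamma_\R(s+\kappa_i)}.$$
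This function is holomorphic for $\Re s<1$. For fixed $\sigma<1$, Stirling's formula gives
\begin{equation}\label{stirling}
\gamma(\sigma+i\tau;\kappa_1,\dots,\kappa_d)\ll_\sigma\prod_{i=1}^d(1+|\tau+\Im\kappa_i|)^{1/2-\sigma}.
\end{equation}

\subsection{Background on Maass forms for $\mathrm{GL}(3)$}
The parameters are normalised so that $\sum_nA(1,n)n^{-s}$ has gamma factor $\prod_i\Gamma_\R(s-\bt_i)$. From now on we put
\begin{equation}\label{hyp}
T=|\bt_3|,\qquad\Delta=|\bt_3-\bt_2|,\qquad\text{and assume only that}\quad1\le\Delta\le T
\end{equation}
and that $T$ is large. Since $\bt_1+\bt_2+\bt_3=0$, we have $T\le|\bt_1-\bt_i|\le5T$ for $i=2,3$. The set of parameters is stable under $\bt\mapsto-\bar\bt$, and $|\Re\bt_i|<1/2$ (see \cite[Chapter 12]{Go}). As no two parameters are at distance less than $1$, they are all purely imaginary. We write $\bt_i=it_i$ and $t=t_3$. For every real $\tau$ we have
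\begin{equation}\label{mincond}
\prod_{i=1}^3(1+|\tau-t_i|)\gg\Delta T,
\end{equation}
because the largest factor is at least $T/2$ and the second largest is at least $\Delta/2$.

We need the Voronoi formula of Miller and Schmid \cite[Theorem 1.18]{MS}, applied to the test function $\psi(r^2\,\cdot)$.

\begin{lemma}\label{vor3}
For $\psi\in C_c^\infty(0,\infty)$, $(a,q)=1$, $r\ge1$ and $\sigma<1$,
\begin{multline*}
\sum_{n\ge1}A(r,n)e\Big(\frac{an}{q}\Big)\psi(r^2n)\\
=q\sum_\pm\sum_{\ell\mid rq}\sum_{n\ge1}\frac{A(n,\ell)}{\ell n}S\Big(r\bar a,\pm n;\frac{rq}{\ell}\Big)\int_{(\sigma)}\widetilde\psi(s)\gamma_\phi^\pm(s)\Big(\frac{\ell^2n}{(rq)^3}\Big)^s\frac{\mathrm{d}s}{2\pi i},
\end{multline*}
where $2\gamma_\phi^\pm(s)=\gamma(s;-\bt_1,-\bt_2,-\bt_3)\mp i\gamma(s;1-\bt_1,1-\bt_2,1-\bt_3)$.
\end{lemma}

By \cite[Theorem 2]{XLi} we have $\sum_{n\le x}|A(1,n)|^2\ll x(xT)^\epsilon$, uniformly in $\phi$. Recall that $A(n,m)=\overline{A(m,n)}$ and $A(m,n)=\sum_{d\mid(m,n)}\mu(d)A(m/d,1)A(1,n/d)$. So Minkowski's inequality gives
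\begin{equation}\label{RS}
\sum_{m\le x}\sum_{n\le y}|A(m,n)|^2\ll xy\,(xyT)^{2\epsilon}.
\end{equation}

\subsection{Background on cusp forms for $\mathrm{GL}(2)$}
If $f$ is holomorphic of weight $k$, put $\gamma_f^+(w)=i^k\gamma(w;\frac{k-1}2,\frac{k+1}2)$ and $\gamma_f^-=0$. If $f$ is a Maass form, with parity $\varepsilon_f=\pm1$ and (necessarily real) spectral parameter $t_f$, put $\gamma_f^+=\frac12(\gamma_0-\gamma_1)$ and $\gamma_f^-=\frac12\varepsilon_f(\gamma_0+\gamma_1)$, where $\gamma_b(w)=\gamma(w;b+it_f,b-it_f)$. In Mellin form the Voronoi formula reads as follows (see \cite[Theorem A.4]{KMV} and \cite[Section 1]{MS}).

\begin{lemma}\label{vor2}
For $\psi\in C_c^\infty(0,\infty)$, $(a,q)=1$, $r\ge1$ and $\sigma'<1$,
\begin{multline*}
\sum_{m\ge1}\lambda_f(m)e\Big(-\frac{am}{q}\Big)\psi(r^2m)\\
=q\sum_\pm\sum_{m\ge1}\frac{\lambda_f(m)}{m}e\Big(\pm\frac{\bar am}{q}\Big)\int_{(\sigma')}\widetilde\psi(w)\gamma_f^\pm(w)\Big(\frac{m}{(rq)^2}\Big)^w\frac{\mathrm{d}w}{2\pi i}.
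\end{multline*}
\end{lemma}

We shall also use
\begin{equation}\label{fourth}
\sum_{m\le x}|\lambda_f(m)|^4\ll x^{1+\epsilon}.
\end{equation}
For holomorphic $f$ this follows from Deligne's bound. In general $\lambda_f(m)^2\le\sum_{d\mid m}|A_{\mathrm{sym}^2f}(1,d)|$, and \eqref{fourth} follows from the Rankin--Selberg bound for the Gelbart--Jacquet lift \cite{GJ}.

\subsection{DFI $\delta$-method}
Fix an even smooth function $\omega$ supported in $1\le|x|\le2$ with $\int_0^\infty\omega=1$, and a smooth function $U$ supported in $[-1/2,1/2]$ with $U(0)=1$. Then
$$\Phi(x,y)=U(xy)\big(\omega(x)-\omega(y)\big)$$
is smooth and supported in $[-2,2]^2$. Let $\delta(n)$ be the indicator function of $n=0$.

\begin{lemma}\label{delta}
For every real $R>0$ there is a number $c_R=1+O(1/R)$ such that
$$c_R\,\delta(n)=\frac1R\sum_{j,q\ge1}\frac1{jq}\ \sideset{}{^\star}\sum_{a\bmod q}e\Big(\frac{an}q\Big)\Phi\Big(\frac{jq}R,\frac n{jqR}\Big)\qquad(n\in\Z).$$
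\end{lemma}

\begin{proof}
Collecting the terms with $jq=k$, we write the right side as
$$\frac1RU\Big(\frac n{R^2}\Big)\sum_{k\ge1,\ k\mid n}\Big(\omega\Big(\frac kR\Big)-\omega\Big(\frac n{kR}\Big)\Big).$$
For $n\ne0$ this vanishes, by the symmetry $k\leftrightarrow|n|/k$. For $n=0$ it is a Riemann sum for $\int_0^\infty\omega$ with step $1/R$.
\end{proof}

\section{Set up}

The function $L(\phi\times f,s)$ is entire and satisfies a functional equation, and its analytic conductor at $s=1/2$ is $O(T^6)$. The approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} and a smooth partition of unity, with \eqref{RS} and \eqref{fourth} for the tail, give
\begin{equation}\label{afe}
L(\phi\times f,1/2)\lesssim1+\sup_{1/2\le N\le T^{3+\epsilon}}\frac{|S(N)|}{\sqrt N},
\end{equation}
where
$$S(N)=\sum_{r,n\ge1}A(r,n)\lambda_f(n)W\Big(\frac{r^2n}N\Big).$$
Here $W$ may depend on $N$ and $\phi$, but it is supported in $[1,2]$ and satisfies $W^{(k)}\ll_k1$. We shall prove that, for every $K$ with $\Delta\le K\le T$,
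\begin{equation}\label{goal}
\frac{|S(N)|^2}N\lesssim\mathcal T:=T^{5/2}K^{1/2}+\frac{T^{7/2}}K+\frac{T^2K^2}\Delta.
\end{equation}
We fix $N$ and $K$, and put $Q=\sqrt{N/K}$.

\section{An application of the delta method}

Multiply the terms of $S(N)$ by $c_{Q/r}=1+O(r/Q)$. By \eqref{RS}, \eqref{fourth} and Cauchy's inequality in dyadic ranges of $r$, this changes $S(N)$ by
$$\ll\frac1Q\sum_{r^2n\le2N}r\,|A(r,n)\lambda_f(n)|\lesssim\frac NQ=\sqrt{NK},$$
which is admissible for \eqref{goal}. Now write $\lambda_f(n)=\sum_m\lambda_f(m)(m/n)^{it}\delta(n-m)$ and use Lemma \ref{delta} with $R=Q/r$. Insert a smooth partition of unity $\sum_P\rho(rq/P)=1$, where $P=1,2,4,\dots$ and $\rho$ is supported in $[1/2,2]$. The modified sum becomes $\sum_{jP\le4Q}S_{j,P}$, where
\begin{equation}\label{SjP}
S_{j,P}=\sum_{r,q\ge1}r^2\ \sideset{}{^\star}\sum_{a\bmod q}\ \sum_{n,m\ge1}A(r,n)\lambda_f(m)e\Big(\frac{a(n-m)}q\Big)F(rq;r^2n,r^2m)
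\end{equation}
and
$$F(p;x,y)=\frac{\rho(p/P)}{jpQ}\,W\Big(\frac xN\Big)\Phi\Big(\frac{jp}Q,\frac{x-y}{jpQ}\Big)\Big(\frac yx\Big)^{it}.$$
Thus \eqref{goal} will follow from
\begin{equation}\label{goal2}
j^2|S_{j,P}|^2\lesssim N\mathcal T.
\end{equation}
Fix $j$ and $P$, and put $V_0=N/(jPQ)$. Then
\begin{equation}\label{sizes}
V_0\gg K,\qquad P\ll Q,\qquad PV_0\le QK\lesssim T^{3/2}K^{1/2}.
\end{equation}

\begin{lemma}\label{mellin}
The Mellin transform of $F(p;x,y)$ in $x$ and $y$ has the form
$$\widetilde F(p;s,w)=N^{s+w-1}\int_\R G(z,s,w)\,p^{iz}\dd z,$$
where $G$ is entire in $s$ and $w$. If
\begin{equation}\label{sw}
s=\sigma+i(t+v),\qquad w=\sigma'-i(t+v)+iu,
\end{equation}
then $G(z,s,w)\ll_{B,\sigma,\sigma'}(1+|z|+|u|+|v|/V_0)^{-B}$ for every $B\ge0$.
\end{lemma}

\begin{proof}
Substitute $p=Pe^{\theta_0}$, $y=Ne^{\theta_1}$ and $x=ye^{\theta_2/V_0}$. Then $F=(V_0/N)(y/x)^{it}F_0$, where
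$$F_0=e^{-\theta_0}\rho(e^{\theta_0})\,W(e^{\theta_1+\theta_2/V_0})\,\Phi\Big(\frac{jP}Qe^{\theta_0},\ e^{\theta_1-\theta_0}V_0(e^{\theta_2/V_0}-1)\Big).$$
On the support of $F$ we have $|x-y|\le Q^2/2\le N/2$ and $|x-y|\le2jpQ\ll N/V_0$. So $F_0$ has uniformly bounded support, and each of its derivatives is $O(1)$. Moreover
$$\widetilde F(p;s,w)=N^{s+w-1}\iint F_0\ e^{(s+w)\theta_1+(s-it)\theta_2/V_0}\dd\theta_1\dd\theta_2.$$
Apply Fourier inversion in $\theta_0$, and integrate by parts in each variable.
\end{proof}

\section{Applications of the Voronoi summation formulae}

\subsection{The sum $S_{j,P}$ after dualization}

\begin{lemma}\label{dual}
We have
\begin{equation}\label{dualsum}
S_{j,P}=\sum_{\eta_1,\eta_2=\pm}\ \sum_{\substack{\ell,n,c,d\ge1,\ (c,d)=1\\P/2\le\ell c\le2P}}\sqrt{\frac c{nd}}\,A(n,\ell)\lambda_f(\ell d)\,e\Big(-\eta_1\eta_2\frac{n\bar d}c\Big)\,\mathcal J,
\end{equation}
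where, for any $\sigma,\sigma'<1$,
$$\mathcal J=\int_\R\int_{(\sigma)}\int_{(\sigma')}G(z,s,w)\gamma_\phi^{\eta_1}(s)\gamma_f^{\eta_2}(w)(\ell c)^{iz}\Big(\frac{Nn}{\ell c^3}\Big)^{s-\frac12}\Big(\frac{Nd}{\ell c^2}\Big)^{w-\frac12}\frac{\mathrm{d}w\dd s\dd z}{(2\pi i)^2}.$$
\end{lemma}

\begin{proof}
Apply Lemmas \ref{vor3} and \ref{vor2} to \eqref{SjP}. Outside the character sum, $r$ and $q$ occur only through $p=rq$. We get
\begin{multline*}
S_{j,P}=\sum_{\eta_1,\eta_2}\sum_pp^2\sum_{\ell\mid p}\sum_{n,m}\frac{A(n,\ell)\lambda_f(m)}{\ell nm}\,\mathfrak C\\
\times\int_{(\sigma)}\int_{(\sigma')}\widetilde F(p;s,w)\gamma_\phi^{\eta_1}(s)\gamma_f^{\eta_2}(w)\Big(\frac{\ell^2n}{p^3}\Big)^s\Big(\frac m{p^2}\Big)^w\frac{\mathrm{d}w\dd s}{(2\pi i)^2},
\end{multline*}
where
$$\mathfrak C=\sum_{rq=p}\ \sideset{}{^\star}\sum_{a\bmod q}S\Big(r\bar a,\eta_1n;\frac p\ell\Big)e\Big(\frac{\eta_2r\bar am}p\Big).$$
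As in \cite{Ha}, the numbers $r\bar a$ run once through all residues modulo $p$. Writing $p=\ell c$ and opening the Kloosterman sum, we find
$$\mathfrak C=\sideset{}{^\star}\sum_{x\bmod c}e\Big(\frac{\eta_1n\bar x}c\Big)\sum_{b\bmod p}e\Big(\frac{b(\ell x+\eta_2m)}p\Big).$$
This vanishes unless $m=\ell d$ with $(c,d)=1$, and then it equals $p\,e(-\eta_1\eta_2n\bar d/c)$. It remains to insert Lemma \ref{mellin}.
\end{proof}

\subsection{Lengths of the dual sums}
Recall that $t_3=t$, $|t_2-t|=\Delta\ll V_0$ and $|t_1-t|\ll T$. Taking $\sigma=1/2-B$ and $\sigma'=1/2-B'$ with arbitrary $B,B'\ge0$, we obtain from \eqref{stirling}
$$\mathcal J\ll_{B,B'}V_0\Big(\frac{\ell c^3V_0^2(T+V_0)}{Nn}\Big)^B\Big(\frac{\ell c^2(T+V_0)^2}{Nd}\Big)^{B'}\ll V_0\Big(\frac{cV_0^2T}{Kn}\Big)^B\Big(\frac{T^2}{Kd}\Big)^{B'}.$$
The second step uses $\ell c(T+V_0)\ll QT$ and $c\ll Q$, which follow from \eqref{sizes}. Split \eqref{dualsum} into dyadic blocks $\ell\sim L$, $n\sim X$, $c\sim C$, $d\sim D$. Up to a negligible error, only the $O(\log^4T)$ blocks with
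\begin{equation}\label{blocks}
LC\asymp P,\qquad X\lesssim CV_0^2T/K,\qquad D\lesssim T^2/K
\end{equation}
remain.

\section{An application of Cauchy and Poisson}

The blocks will be estimated by the following inequality. Its proof occupies this section and the next three, and involves no automorphic forms.

\begin{proposition}\label{sieve}
Let $1\le C,D,X,V\le T^{10}$. Let $\alpha_n$ and $\beta_{c,d}$ be complex numbers, indexed by $n\sim X$ and by coprime $c\sim C$, $d\sim D$, with $\sum|\alpha_n|^2\le1$ and $\sum|\beta_{c,d}|^4\le CD$. Then
$$\mathcal B:=\int_{-V}^V\Big|\sum_n\sum_{c,d}\alpha_n\beta_{c,d}\,e\Big(\pm\frac{n\bar d}c\Big)\Big(\frac n{cd}\Big)^{iv}\Big|\dd v$$
satisfies
\begin{equation}\label{sievebound}
\mathcal B^2\lesssim CDV\Big(X+\frac{XD}{CV}+CD\sqrt V+C^2V\Big).
\end{equation}
If $D\ge8C$ and $X\ge V^2$, the term $C^2V$ may be omitted.
\end{proposition}

\subsection{Cauchy's inequality}
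By conjugation we may take the sign $+$. Put $Z=X/(CD)$, so that $n/(Zcd)\in[1/4,2]$. Fix $U_1\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/4,2]$. For a suitable measurable function $\vartheta$ with $|\vartheta|=1$ we have
$$\mathcal B=\sum_n\alpha_n\sum_{c,d}\beta_{c,d}\,e\Big(\frac{n\bar d}c\Big)I\Big(\frac n{Zcd}\Big),\qquad I(y)=U_1(y)\int_{-V}^V\vartheta(v)y^{iv}\dd v.$$
We set $I(y)=0$ for $y\le0$. All that we use about $I$, besides its support, is
\begin{equation}\label{Ibounds}
\|I^{(k)}\|_2^2\ll_kV^{2k+1},\qquad\widetilde I(\tfrac12+i\tau)\ll(1+|\tau|/V)^{-2}.
\end{equation}
The first bound follows from Plancherel's theorem in the variable $\log y$. The second follows from $\widetilde I(s)=\int_{-V}^V\vartheta(v)\widetilde U_1(s+iv)\dd v$. By Cauchy's inequality,
$$\mathcal B^2\le\Omega:=\sum_{n\in\Z}\Big|\sum_{c,d}\beta_{c,d}\,e\Big(\frac{n\bar d}c\Big)I\Big(\frac n{Zcd}\Big)\Big|^2.$$

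\subsection{The Poisson summation formula}
By a \emph{pair} we mean two matrices
$$g=\begin{pmatrix}a&b\\c&d\end{pmatrix},\quad g'=\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}\quad\text{in }\mathrm{SL}(2,\Z),\qquad c,c'\sim C,\quad d,d'\sim D,$$
taken up to simultaneous left multiplication by powers of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. To a pair we attach its \emph{frequency} $h$ and a point $(\mu,\nu)$, given by
$$h=ac'-a'c,\qquad\mu=\frac{cd}{c'd'},\qquad\nu=\frac{Zhd}{c'}.$$
Note that $\mu\asymp1$ and $|\nu|\asymp X|h|/C^2$.

Open the square in $\Omega$ and apply Poisson summation to $n$. For given bottom rows, the number $a/c-a'/c'=h/(cc')$ runs once through $\bar d/c-\overline{d'}/c'+\Z$. Therefore
\begin{equation}\label{poisson}
\begin{split}
\Omega&=\sum_{\text{pairs}}\beta_{c,d}\overline{\beta_{c',d'}}\int_\R I\Big(\frac x{Zcd}\Big)\overline{I\Big(\frac x{Zc'd'}\Big)}e\Big(\frac{hx}{cc'}\Big)\dd x\\
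&=\sum_{\text{pairs}}\beta_{c,d}\overline{\beta_{c',d'}}\,Zcd\ \mathcal I(\mu,\nu),
\end{split}
\end{equation}
where
$$\mathcal I(\mu,\nu)=\int_\R I(y)\overline{I(\mu y)}e(\nu y)\dd y.$$
Let $\Omega(h)$ be the contribution of the pairs of frequency $h$. The congruence $ac'\equiv h\pmod c$ has at most one solution $c'\sim C$, and $a'd'\equiv1\pmod{c'}$. Hence
\begin{equation}\label{unique}
a/c\text{ and }h\text{ determine }a'/c',\text{ and leave at most }1+D/C\text{ choices of }d'.
\end{equation}
The same holds with $g$ and $g'$ interchanged.

\section{Estimates for the integral transform}

Integration by parts and \eqref{Ibounds} give $\mathcal I(\mu,\nu)\ll_kV(V/|\nu|)^k$ for $\mu\asymp1$. So the frequencies with
$$|h|>H_0:=T^\epsilon C^2V/X$$
contribute a negligible amount to $\Omega$. For the others we use a mean square estimate. Tile the $(\mu,\nu)$-plane by translates of $[0,1/V)\times[0,1)$, which we call \emph{cells}.

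\begin{lemma}\label{cells}
We have $\displaystyle\sum_{\mathcal R}\ \sup_{\mathcal R}|\mathcal I|^2\ll V^3$, where $\mathcal R$ runs over all cells.
\end{lemma}

\begin{proof}
The inequality $\sup_{[0,1]}|\psi|^2\ll\int_0^1(|\psi|^2+|\psi'|^2)$, rescaled and used in each variable, bounds the sum by a constant times
$$\sum_{k,l\in\{0,1\}}V^{1-2k}\iint_{\R^2}|\partial_\mu^k\partial_\nu^l\mathcal I|^2\dd\mu\dd\nu.$$
Since $y\asymp1$ on the support of $I$, Plancherel's theorem in $\nu$ and \eqref{Ibounds} show that the double integral is
\[
\ll\iint|I(y)|^2|I^{(k)}(\mu y)|^2\dd\mu\dd y\ll V^{2k+2}.\qedhere
\]
\end{proof}

\section{Estimates for the zero frequency: $h=0$}

\begin{lemma}\label{zero}
For every $h$ we have $|\Omega(h)|\le\Omega(0)\ll XCD(V+D/C)$.
\end{lemma}

\begin{proof}
For a reduced fraction $a/c$ put
$$I_{a/c}(x)=\sum_{d\equiv\bar a\bmod c}\beta_{c,d}\,I\Big(\frac x{Zcd}\Big).$$
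By \eqref{poisson}, $\Omega(h)$ is a sum of integrals $\int I_{a/c}(x)\overline{I_{a'/c'}(x)}e(hx/cc')\dd x$. By \eqref{unique}, each fraction modulo $1$ occurs at most once in each position. Hence
$$|\Omega(h)|\le\sum_{a/c\bmod1}\|I_{a/c}\|_2^2=\Omega(0).$$
Plancherel's theorem for the Mellin transform gives
$$\|I_{a/c}\|_2^2=\frac1{2\pi}\int_\R|\widetilde I(\tfrac12+i\tau)|^2\Big|\sum_{d\equiv\bar a\bmod c}\beta_{c,d}(Zcd)^{1/2+i\tau}\Big|^2\dd\tau.$$
We now use the classical mean value theorem \cite{MoV}: if the real numbers $y_k$ are at least $1/Y$ apart, then the integral of $|\sum z_ke^{iy_k\tau}|^2$ over any interval of length $V$ is $O((V+Y)\sum|z_k|^2)$. The numbers $\log d$ above are at least $C/(2D)$ apart, and $Zcd\asymp X$. With \eqref{Ibounds} we get
$$\Omega(0)\ll X(V+D/C)\sum_{c,d}|\beta_{c,d}|^2.$$
The last sum is $O(CD)$ by Cauchy's inequality.
\end{proof}

Summing over $|h|\le H_0$, we obtain
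$$\Omega\lesssim CDV(X+C^2V)\Big(1+\frac D{CV}\Big)=CDV\Big(X+\frac{XD}{CV}+CD+C^2V\Big).$$
This is the classical large sieve bound, and it proves \eqref{sievebound}.

\section{Non-zero frequencies}

It remains to remove the term $C^2V$. We first show that no cell receives too many pairs.

\begin{lemma}\label{spacing}
Let $D\ge8C$ and $1\le H\le H_0$. The number of pairs with $|h|\sim H$ whose point $(\mu,\nu)$ lies in a given cell is
$$\lesssim\Big(1+\frac{HD^2}X\Big)\Big(1+\frac{C^2}{HV}\Big).$$
\end{lemma}

\begin{proof}
Write
$$g^{-1}g'=\begin{pmatrix}k&l\\h&k'\end{pmatrix},\qquad\text{so that}\qquad c'=kc+hd,\quad c=k'c'-hd'.$$
Put $y=c'/c$ and
\begin{equation}\label{xx}
x=\frac{hd}{c'}=1-\frac ky,\qquad x'=\frac{hd'}c=k'y-1.
\end{equation}
Then
$$x=\nu/Z,\qquad x'=x/\mu,\qquad kk'=(1-x)(1+x').$$
Both $x$ and $x'$ have the sign of $h$. Their absolute values are $\asymp HD/C$, and are at least $4$ because $D\ge8C$.

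We first count the matrices $g^{-1}g'$. Among the pairs in question, $x$ varies by at most $1/Z$. Since $|\nu|\lesssim V$, the number $x'$ varies by $\ll(1+|\nu|/V)/Z\lesssim1/Z$. So the integer $kk'$ lies in an interval of length $\lesssim HD/(CZ)=HD^2/X$. As $|kk'|\ge9$, neither $kk'$ nor $hl=kk'-1$ is zero. By the divisor bound, there are $\lesssim1+HD^2/X$ possible matrices.

Now fix the matrix, and regard $x$, $x'$ and $\mu=x/x'$ as functions of $y>0$ through \eqref{xx}. Since $x$ and $x'$ are monotonic, the set where both have the sign of $h$ and absolute value at least $4$ is an interval. On this interval
$$\frac{\mathrm d\log\mu}{\mathrm d\log y}=\frac{1-x}x-\frac{1+x'}{x'}=-2+\frac1x-\frac1{x'}\le-\frac32.$$
For our pairs $y\asymp1$, $\mu\asymp1$, and $\mu$ varies by at most $1/V$. Therefore $y=k+hd/c$ lies in an interval of length $O(1/V)$, and $d/c$ lies in an interval of length $O(1/(HV))$. Distinct reduced fractions with $c\sim C$ are at least $1/(4C^2)$ apart, so there are $O(1+C^2/(HV))$ choices of $(c,d)$. Finally, $(c,d)$ and $g^{-1}g'$ determine the pair.
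\end{proof}

\begin{lemma}\label{nonzero}
If $D\ge8C$ and $X\ge V^2$, then
$$\sum_{0<|h|\le H_0}|\Omega(h)|\lesssim CDV\big(X+CD\sqrt V\big).$$
\end{lemma}

\begin{proof}
It suffices to treat the pairs with $|h|\sim H$, where $1\le H\le H_0$. Using \eqref{unique} and $|\beta_{c,d}\beta_{c',d'}|^2\le|\beta_{c,d}|^4+|\beta_{c',d'}|^4$, we have
$$\sum_{\text{pairs}}|\beta_{c,d}\beta_{c',d'}|^2\ll\frac{HD}C\sum_{c,d}|\beta_{c,d}|^4\le HD^2.$$
The hypothesis $X\ge V^2$ gives $HV\lesssim C^2$. So Lemmas \ref{cells} and \ref{spacing} yield
$$\sum_{\text{pairs}}|\mathcal I(\mu,\nu)|^2\lesssim\Big(1+\frac{HD^2}X\Big)\frac{C^2}{HV}\cdot V^3.$$
By \eqref{poisson} and Cauchy's inequality,
\[
\sum_{|h|\sim H}|\Omega(h)|\lesssim XCDV\Big(1+\frac{H_0D^2}X\Big)^{1/2}\lesssim CDV\big(X+CD\sqrt V\big).\qedhere
\]
\end{proof}

Lemma \ref{nonzero} and the bound for $\Omega(0)$ in Lemma \ref{zero} complete the proof of Proposition \ref{sieve}.

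\section{Proof of Theorem \ref{main}}

\subsection{Estimate for a block}
Let $\mathcal S$ be the contribution to \eqref{dualsum} of one choice of signs and one block satisfying \eqref{blocks}. This is a finite sum, so we may choose $\sigma,\sigma'\in\{1/2,1-\epsilon\}$ separately for each block. In the notation \eqref{sw}, we may restrict $\mathcal J$ to $|z|,|u|\le T^\epsilon$ and $|v|\le V:=T^\epsilon V_0$, with a negligible error. Put
$$\mathcal M=\Big(\frac{NX}{LC^3}\Big)^{\sigma-\frac12}\Big(\frac{ND}{LC^2}\Big)^{\sigma'-\frac12}\sup\big|\gamma_\phi^{\eta_1}(s)\gamma_f^{\eta_2}(w)\big|,$$
the supremum being taken over this range.

Fix $\ell$, $z$ and $u$, and move the sums over $n,c,d$ inside the $v$-integral. The factor $G\gamma_\phi^{\eta_1}\gamma_f^{\eta_2}$ does not depend on $n,c,d$, and we bound it by its supremum. The rest of the integrand depends on $v$ only through $(n/cd)^{iv}$. After extracting $\mathcal M\sqrt{C/(XD)}$, we are left with an integral of the shape $\mathcal B$, in which $\alpha_n\ll|A(n,\ell)|$ and $\beta_{c,d}\ll|\lambda_f(\ell d)|$. By H\"older's inequality, \eqref{RS}, \eqref{fourth} and the divisor bound,
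$$\sum_{\ell\sim L}\Big(\sum_{n\sim X}|A(n,\ell)|^2\Big)^{1/2}\Big(\frac1D\sum_{d\sim D}|\lambda_f(\ell d)|^4\Big)^{1/4}\lesssim L\sqrt X.$$
So Proposition \ref{sieve} gives $|\mathcal S|^2\lesssim\mathcal M^2(LC)^2VE$ up to a negligible error, where $E$ is the bracket in \eqref{sievebound}. Here $(LC)^2V\lesssim P^2V_0=NK/(j^2V_0)$. By \eqref{sizes} and \eqref{blocks}, the first three terms of $E$ satisfy
\begin{gather*}
\frac K{V_0}X\lesssim CV_0T\lesssim T^{5/2}K^{1/2},\qquad\frac K{V_0}\cdot\frac{XD}{CV}\lesssim TD\lesssim\frac{T^3}K,\\
\frac K{V_0}CD\sqrt V\lesssim QD\sqrt K=D\sqrt N\lesssim\frac{T^{7/2}}K.
\end{gather*}
Therefore
\begin{equation}\label{block}
j^2|\mathcal S|^2/N\lesssim\mathcal M^2\,(\mathcal T+C^2K)+1,
\end{equation}
and the term $C^2K$ is absent if $D\ge8C$ and $X\ge V^2$.

\subsection{Choice of the contours}
Take $(\sigma,\sigma')$ to be $(1/2,1/2)$, $(1/2,1-\epsilon)$ or $(1-\epsilon,1/2)$. By \eqref{stirling}, \eqref{mincond} and $N\lesssim T^3$, these choices give respectively
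$$\mathcal M^2\ll1,\qquad\mathcal M^2\lesssim\frac{TD}{C^2}\quad(\text{if }V\le T/2),\qquad\mathcal M^2\lesssim\frac{T^2X}{C^3\Delta}.$$
In the second bound, the condition $V\le T/2$ ensures that $|\Im w|\asymp T$. We make the choice for which $\mathcal M$ is smallest. Then $\mathcal M\ll1$, and it remains to check that $\mathcal M^2C^2K\lesssim\mathcal T$ when $D<8C$ or $X<V^2$.

Recall from \eqref{sizes} that $CV\lesssim T^{3/2}K^{1/2}\le T^2$. If $C\le T$ or $V>T/2$, then $C\lesssim T$, and so $C^2K\lesssim T^2K\le\mathcal T$. Suppose then that $C>T$ and $V\le T/2$. If $D<8C$, the second bound for $\mathcal M$ gives
$$\mathcal M^2C^2K\lesssim TDK\ll TQK\lesssim T^{5/2}K^{1/2}.$$
If $X<V^2$, the third gives
$$\mathcal M^2C^2K\lesssim\frac{T^2K(CV)^2}{C^3\Delta}\lesssim\frac{T^2K^2}\Delta.$$
So the right side of \eqref{block} is $\lesssim\mathcal T$ for every block. This proves \eqref{goal2}, and hence \eqref{goal}.

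\subsection{Choice of $K$}
By \eqref{afe} and \eqref{goal}, under \eqref{hyp} we have
\begin{equation}\label{general}
L(\phi\times f,1/2)\lesssim T^{5/4}K^{1/4}+T^{7/4}K^{-1/2}+TK\Delta^{-1/2}\qquad(\Delta\le K\le T).
\end{equation}
Condition \eqref{nongeneric} implies \eqref{hyp} for large $T$, and for bounded $T$ the convexity bound suffices.

With $K=\Delta\asymp T^{1-\xi}$, the third term of \eqref{general} is at most the first, and the first two terms are those of \eqref{kms}. This proves \eqref{kms}. It also proves the theorem when $\Delta\ge T^{2/3}$, since the first term then dominates. If $T^{1/2}\le\Delta\le T^{2/3}$, the choice $K=T^{2/3}$ gives the bound $T^{3/2-1/12}$. If $\Delta\le T^{1/2}$, the choice $K=T^{1/2}\Delta^{1/3}$ gives $T^{3/2}\Delta^{-1/6}\asymp T^{3/2-(1-\xi)/6}$. As $\epsilon$ is arbitrary, Theorem \ref{main} follows. \qed

\end{document}
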